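\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pbm}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title[Survival on time-varying graphs]{Survival of the contact process on time-varying graphs via random contraction}
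\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that below a universal recovery rate, the contact process survives on every infinite graph which changes in time, independently of the infection, while staying connected. On every finite such graph it lives for an exponentially long time. No bound on the degrees or on the speed of rewiring is needed. More generally, the condition that each set of $h$ vertices interacts with its complement within time $\psi(h)$ guarantees a survival phase if and only if $\sum_h h^{-2}\log\psi(h)<\infty$.
\end{abstract}

\section{Introduction}

The contact process of \cite{Ha} is the basic stochastic model for an infection that confers no immunity (see \cite{Li}). On a fixed graph, one observation yields a survival phase: an infinite, locally finite, connected graph contains a ray, and on a ray the process survives once the recovery rate is small enough. The counterpart for connected graphs on $n$ vertices is harder. Whenever the process on $\Z$ is supercritical, its mean lifetime on such a graph is at least $e^{cn}$ if the degrees are bounded \cite{MMVY}, and at least $\exp(cn/\log^{\kappa}n)$, for any $\kappa>1$, in general \cite{SV}.

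The networks along which infections travel change with time (cf.\ \cite{HS}), and then this observation is lost. Consider a ray whose vertices are relabelled over and over, as fast as one likes, by a schedule fixed in advance. The graph is connected at each instant, which is the standard hypothesis on dynamic networks in distributed computing \cite{KLO}. Yet no edge need last long enough to be likely to carry the infection.

Survival has been proved for particular random dynamics, such as dynamical percolation \cite{LR,HUVV}, vertex updating \cite{JM} and edge switching \cite{dSOV}. For an arbitrary schedule, spectral criteria such as those of \cite{PTVFF,VFPC} come from a linear upper bound on the infection, so what they rigorously give is extinction. The only general condition for survival known to us is expansion. If the total infection rate out of each finite set $A$ is at least $\eta|A|$, with $\eta$ larger than the recovery rate, then the number of infected vertices dominates a supercritical birth and death chain. This is the argument of \cite{GMT}, and it applies unchanged to time-varying graphs. It says nothing about graphs with bottlenecks.

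This leaves the basic question of whether connectivity alone guarantees a survival phase. We do not know of it as a formally recorded conjecture, but to our knowledge it was unanswered even for the relabelled ray. Here we answer it affirmatively, and determine exactly how far connectivity can be weakened.

Let $V$ be a countable set with $n=|V|\in\{2,3,\ldots\}\cup\{\infty\}$. A family of \emph{rates} consists of measurable functions $t\mapsto w_t(x,y)=w_t(y,x)\ge0$ on $\R$, with $w_t(x,x)=0$. We write $A^c=V\setminus A$ and $w_t(A,B)=\sum_{x\in A,y\in B}w_t(x,y)$, and assume that each $t\mapsto w_t(x,V)$ is locally integrable. Take independent Poisson processes of \emph{arrows} from $x$ to $y$, of intensity $w_t(x,y)\,dt$, and of \emph{recovery marks} at each vertex, of intensity $\delta\,dt$. An \emph{infection path} moves forward in time, avoids the marks and changes vertex only along arrows, of which it uses finitely many. The contact process $\xi^B_t$ is the set of vertices reached at time $t\ge0$ by infection paths from $B\times\{0\}$. It \emph{survives} if $\xi^B_t\ne\emptyset$ for all $t\ge0$. Random rates chosen independently of the infection are covered by conditioning on them.

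\begin{defn}\label{def:conn}
Let $\psi:\N\to\N=\{1,2,\ldots\}$ be non-decreasing. The rates are \emph{$\psi$-connected} if for every $s\in\R$ and every finite, non-empty $A\ne V$,
\begin{equation}\label{eq:conn}
\int_s^{s+\psi(|A|)}w_t(A,A^c)\,dt\ge1\,.
\end{equation}
With such $\psi$ we associate
\begin{equation}\label{eq:Psi}
\Psi:=\sum_{h\ge1}\frac{\log\psi(h)}{h^2}\in[0,\infty]\,.
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
Let $c=10^{-6}$.
\begin{itemize}
\item[(a)] Suppose that $\Psi<\infty$ and $0<\delta\le e^{-(1+\Psi)/c}$. Then for any $\psi$-connected rates, any finite, non-empty $B\subseteq V$ and all $0\le t\le\delta^{-cn}$,
\begin{equation}\label{eq:main}
\bP(\xi^B_t=\emptyset)\le\delta^{c|B|}\,.
\end{equation}
In particular, if $n=\infty$ then $\xi^B$ survives with probability at least $1-\delta^{c|B|}$.
\item[(b)] If $\Psi=\infty$, then there are time-independent, $\psi$-connected, nearest neighbor rates on $\Z_+=\{0,1,\ldots\}$ for which $\xi^B$ a.s.\ dies out, for every $\delta>0$ and every finite $B$.
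\end{itemize}
\end{thm}

\begin{remark}\label{rmk:dual}
Condition \eqref{eq:conn} is invariant under time reversal. Reversing the infection paths therefore shows that \eqref{eq:main} also bounds $\bP(\xi^V_t\cap B=\emptyset)$. Thus, starting from full occupancy, each vertex is infected with probability at least $1-\delta^c$ at each time $t\le\delta^{-cn}$.
\end{remark}

\begin{remark}\label{rmk:order}
The form of \eqref{eq:main} and the range of $t$ are optimal, apart from the value of $c$. Indeed, take unit rates on $\Z$ or on a finite path, and $\delta\le1$. With probability at least $(\delta/15)^{|B|}$, each vertex of $B$ has a mark and emits no arrow during $[0,1]$. In particular, the mean lifetime on the path with $n$ vertices is at most $(15/\delta)^n$. Our value of $c$ is far from the truth and has no practical significance.
\end{remark}

\begin{remark}\label{rmk:weak}
Part (a) allows networks which are never connected at any single instant, and sets of $h$ vertices which are isolated for a time $\exp(h/\log^{1+\epsilon}h)$. By part (b), it fails for $\epsilon=0$.
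\end{remark}

Taking $\psi\equiv1$ answers the question we started from.

\begin{cor}\label{cor:graphs}
Suppose that $w_t$ is the adjacency matrix of a connected graph $G_t$ on $V$ for each $t$, and that $\delta\le e^{-1/c}$. If $V$ is infinite, then the process started from any single vertex survives with probability at least $1-\delta^c$. If $|V|=n<\infty$, then the process started from $V$ is alive at time $\delta^{-cn}$ with probability at least $1-\delta^{cn}$.
\end{cor}

For a fixed finite graph of arbitrary degrees, Corollary \ref{cor:graphs} removes the logarithm from the bound of \cite{SV}, though only for small $\delta$. On infinite graphs the infection moreover grows linearly, which is the correct order on $\Z$.

\begin{ppn}\label{ppn:linear}
Suppose that $V$ is infinite, the rates are $\psi$-connected with $\psi\equiv1$, and $\delta\le e^{-1/c}$. Then, a.s.\ on the event that $\xi^B$ survives,
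\[
\liminf_{t\to\infty}t^{-1}|\xi^B_t|\ge10^{-8}\,.
\]
\end{ppn}

The discrete time analogue is \emph{oriented percolation} along graphs $G_0,G_1,\ldots$ on $V$. Here each bond from $(x,k)$ to $(y,k+1)$, with $y=x$ or $y$ a neighbor of $x$ in $G_k$, is open independently with probability $p$.

\begin{ppn}\label{ppn:oriented}
Suppose that $V$ is infinite and each $G_k$ is connected, with degrees at most $\Delta$. If $1-p\le e^{-12000(\Delta+1)}$, then for finite $B$ the open cluster of $B\times\{0\}$ is finite with probability at most $(1-p)^{|B|/(4\Delta+4)}$.
\end{ppn}

Our hypotheses cannot be dropped. If the graph may react to the infection, one can keep it a ray whose infected vertices form an initial segment. Then $|\xi_t|$ goes up at rate one and down at rate $\delta|\xi_t|$, so it hits zero for any $\delta>0$. The symmetry of the rates matters too, and so does the degree bound in discrete time.

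\begin{ppn}\label{ppn:counter}
\leavevmode
\begin{itemize}
\item[(a)] There are strongly connected digraphs $G_t$ on $\Z$, of in- and out-degrees at most $3$, such that the contact process with unit rates along their directed edges a.s.\ dies out, for every $\delta>0$ and every finite initial set.
\item[(b)] There are locally finite trees $G_k$ on $\Z_+$ for which the open cluster of $(0,0)$ is a.s.\ finite for every $p<1$.
\end{itemize}
\end{ppn}

We prove Theorem \ref{thm:main}(a) by a contour argument. As in \cite{Du}, at least half of a contour points outwards, and this part must be closed. The difficulty lies in counting the contours. The methods of \cite{BB,Ti} need the cycle space to be generated by short cycles, which rewiring destroys. Closest in spirit to our approach is \cite{EST}, where cutsets are counted by showing that a random walk produces each of them with not too small a probability. That requires uniform transience, whereas our space-time graph is recurrent already for the static ray.

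We use instead Karger's idea of counting cuts by random contraction (see \cite{KS}). We always contract the smallest block, so that blocks double in size as in Bor\r{u}vka's spanning tree algorithm (see \cite{NMN}).

A \emph{network} is a countable set $\cV$ of nodes with weights $\mu(u,v)\ge0$ on ordered pairs of distinct nodes, such that the total weight into and out of each node is finite. Pairs of positive weight are \emph{edges}. Let $\partial S$ be the set of edges with exactly one endpoint in $S\subseteq\cV$, and let $\partial^+S\subseteq\partial S$ consist of those directed out of $S$.

\begin{defn}\label{def:contr}
Given finite sets $\cB\subseteq\cU\subset\cV$, the \emph{random contraction} starts from the partition of $\cV$ into two terminal blocks, $\cB$ and $\cV\setminus\cU$, and the singletons of $\cU\setminus\cB$. At each step, the \emph{active} block $S$ is a non-terminal block with the fewest nodes, ties being broken by a fixed rule. We select $e\in\partial S$ with probability $\mu(e)/\mu(\partial S)$ and merge the two blocks that $e$ joins. The merged block is terminal if one of its parts was. We stop when only the two terminal blocks remain.
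\end{defn}

Under fast rewiring the space-time graph has edges of arbitrarily small weight, and a direct union bound over its cuts diverges. We avoid this by letting the open edges guide the contraction, in Lemma \ref{lem:contour}. That lemma also applies to static undirected graphs, where it bears on the isoperimetric question of \cite{BS}. We claim no priority for that special case and do not pursue it.

The following questions remain.

\begin{pbm}
Let $\delta_\star$ be the supremum of those $\delta$ for which the process survives with positive probability on every infinite, always connected, time-varying graph.
\newline
(a). Is $\delta_\star$ equal to the critical recovery rate of $\Z$?
\newline
(b). Does the lifetime on finite, always connected graphs grow exponentially in $n$ for every $\delta<\delta_\star$?
\end{pbm}

\begin{pbm}
Find a condition on non-symmetric rates which is necessary and sufficient for a survival phase, in the sense of Theorem \ref{thm:main}.
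\end{pbm}

We prove Theorem \ref{thm:main} in Section \ref{sec:main}, and Propositions \ref{ppn:linear}, \ref{ppn:oriented} and \ref{ppn:counter} in Section \ref{sec:ppn}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Our first lemma is the contour estimate, for a general network.

\begin{lem}\label{lem:contour}
Let $\cN\subseteq\cV$ be such that $\mu(\partial^+S)\ge\frac12\mu(\partial S)$ for all finite $S\subseteq\cN$. With $\inf\emptyset=\infty$, set
\[
\phi_j:=\inf\{\mu(\partial S):S\subseteq\cN,\ 2^j\le|S|<\infty\}\,,\qquad
\Sigma:=\sum_{j\ge0}\frac1{\phi_j}\,.
\]
Suppose that $3000\,\Sigma\le K<\infty$, and that each edge $e$ is open, independently, with probability $1-e^{-K\mu(e)}$. Let $\cC$ be the set of nodes reached by open directed paths from a finite, non-empty $\cB\subseteq\cN$. Let $\cE_r$ be the event that $\cC$ is a finite subset of $\cN$ and $\mu(\partial A)\ge r$ for all finite $A$ with $\cC\subseteq A\subseteq\cN$. Then for any $r\ge0$,
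\begin{equation}\label{eq:contour}
\bP(\cE_r)\le e^{-Kr/4}\,.
\end{equation}
\end{lem}

\begin{proof}
By monotone convergence it suffices to bound the probability of $\cE:=\cE_r\cap\{\cC\subseteq\cU\}$, for finite $\cU$ with $\cB\subseteq\cU\subseteq\cN$. A \emph{cut} is a set $A$ with $\cB\subseteq A\subseteq\cU$. It is \emph{closed} if no edge of $\partial^+A$ is open.

Since $\phi_0>0$, the contraction of Definition \ref{def:contr} is well defined. Let $Q$ be the law of its sequence $\be=(e_1,e_2,\ldots)$ of selected edges. This sequence determines the active blocks $S_1,S_2,\ldots$ and the cut $A(\be)$, the final block containing $\cB$. Step I records a doubling property of the active blocks. Step II compares $Q$ with a contraction that is guided towards a closed cut, and Step III bounds the cost of this comparison.

\smallskip
\noindent{\bf Step I.}
An active block merges either with a terminal block, whose nodes are never active again, or with a block at least as large as itself. Hence the active blocks containing a given node $v$ form an increasing chain, and each has at least twice the size of the preceding one.

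For $2^j\le|S|<2^{j+1}$ put $\phi(S):=\phi_{\max(j-1,0)}$. This is non-decreasing in $|S|$, and $\phi(S)\le\mu(\partial S)$. The index $j$ increases strictly along the chain, so
\begin{equation}\label{eq:chain}
\sum_{i:\,v\in S_i}\frac1{\phi(S_i)}\le2\Sigma\,.
\end{equation}
Further, if $S'\subsetneq S$ are two blocks of the chain, then $|S\setminus S'|\ge|S|/2$, and therefore
\begin{equation}\label{eq:annulus}
\mu(\partial(S\setminus S'))\ge\phi(S)\,.
\end{equation}

\smallskip
\noindent{\bf Step II.}
Given a cut $A$ and a set $S\subseteq\cU\setminus\cB$ contained either in $A$ or in its complement, let
\[
x_S:=\mu(\partial S\cap\partial A)\,,\qquad y_S:=\mu(\partial S\setminus\partial A)\,.
\]
We call $S$ \emph{ordinary} if $y_S\ge\phi(S)/4$, and \emph{exceptional} otherwise. In the latter case $x_S\ge\frac34\mu(\partial S)>y_S$.

Fix a configuration $\omega\in\cE$ of open edges. Then $\cC$ is a closed cut. Let $A=A_\omega$ minimize $\mu(\partial A)$ among the closed cuts, with ties broken by a fixed rule. Every closed cut contains $\cC$, so $\mu(\partial A)\ge r$.

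We claim that if $S$ is exceptional, then $\partial S\setminus\partial A$ contains an open edge. Indeed, moving $S$ to the other side of $A$ gives a cut $A'$ with
\[
\mu(\partial A')=\mu(\partial A)-x_S+y_S<\mu(\partial A)\,.
\]
So $\partial^+A'$ contains an open edge. This edge is not in $\partial^+A$, and $\partial^+A'\setminus\partial^+A\subseteq\partial S\setminus\partial A$.

Now run the contraction with the following selection rule. If the active block $S$ is ordinary, select $e\in\partial S\setminus\partial A$ with probability $\mu(e)/y_S$. If it is exceptional, select the first open edge of $\partial S\setminus\partial A$, in a fixed enumeration. No edge of $\partial A$ is ever selected. Thus each block stays on one side of $A$, and the final cut is $A$. Let $Q_\omega$ be the law of the resulting sequence $\be$.

For any $\be$ with $Q(\be)>0$, define $x_{S_i}$, $y_{S_i}$ and the type of $S_i$ relative to the cut $A(\be)$. They depend on $\be$ alone. Let $H(\be)$ be the event that $A(\be)$ is closed and that $e_i$ is open for each exceptional $S_i$. If $Q_\omega(\be)>0$, then $A(\be)=A_\omega$, the event $H(\be)$ holds, and
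\[
Q_\omega(\be)=Q(\be)\prod_{S_i\text{ ordinary}}\frac{\mu(\partial S_i)}{y_{S_i}}
\prod_{S_i\text{ exceptional}}\frac{\mu(\partial S_i)}{\mu(e_i)}\,.
\]
The edges $e_i$ are distinct and lie outside $\partial A(\be)$. Hence, by independence,
\[
\bP(H(\be))\le e^{-K\mu(\partial A(\be))/2}\prod_{S_i\text{ exceptional}}K\mu(e_i)\,.
\]
Since $\bP(\cE)=\sum_{\be}\bE[Q_\omega(\be);\cE]$, we deduce that
\begin{equation}\label{eq:change}
\bP(\cE)\le\sum_{\be:\,\mu(\partial A(\be))\ge r}Q(\be)
\exp\Big\{-\frac K2\mu(\partial A(\be))+\sum_i\gamma(S_i)\Big\}\,,
\end{equation}
where $\gamma(S)=\log(1+x_S/y_S)$ for ordinary $S$ and $\gamma(S)=\log(K\mu(\partial S))$ for exceptional $S$.

\smallskip
\noindent{\bf Step III.}
Fix $\be$ and write $A=A(\be)$. As $Q$ is a probability measure, it remains to show that
\begin{equation}\label{eq:cost}
\sum_i\gamma(S_i)\le\frac K4\,\mu(\partial A)\,.
\end{equation}
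We have $\log(1+u)\le u$ and $\log(2u)\le2u^{1/3}$ for all $u>0$. So $\gamma(S)\le x_S\,g(S)$, where
\[
g(S):=\begin{cases}4/\phi(S)\,,&S\text{ ordinary},\\[2pt]
2K^{1/3}x_S^{-2/3}\,,&S\text{ exceptional}.\end{cases}
\]
Note that $x_S$ is the total weight of those edges of $\partial A$ which have an endpoint in $S$. Each edge has two endpoints, so \eqref{eq:cost} follows once we show that for every node $v$,
\begin{equation}\label{eq:pernode}
\sum_{i:\,v\in S_i}g(S_i)\le\frac K8\,.
\end{equation}

By \eqref{eq:chain}, the ordinary blocks contribute at most $8\Sigma$ to this sum. Let $R_1\subsetneq R_2\subsetneq\cdots$ be the exceptional active blocks containing $v$. Then $x_{R_1}\ge\frac12\phi(R_1)$. For $k\ge2$, the edges of $\partial(R_k\setminus R_{k-1})$ that lie in $\partial A$ have total weight $x_{R_k}-x_{R_{k-1}}$. Its other edges lie in $(\partial R_k\cup\partial R_{k-1})\setminus\partial A$. Thus \eqref{eq:annulus} gives
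\[
\phi(R_k)\le x_{R_k}-x_{R_{k-1}}+y_{R_k}+y_{R_{k-1}}\le x_{R_k}-x_{R_{k-1}}+\tfrac12\phi(R_k)\,.
\]
Summing, and using the Cauchy--Schwarz inequality together with \eqref{eq:chain}, we get
\[
x_{R_k}\ge\frac12\sum_{l\le k}\phi(R_l)\ge\frac{k^2}{4\Sigma}\,.
\]
The exceptional blocks therefore contribute at most
\[
2K^{1/3}(4\Sigma)^{2/3}\sum_{k\ge1}k^{-4/3}\le21K^{1/3}\Sigma^{2/3}\,.
\]
Finally, $8\Sigma+21K^{1/3}\Sigma^{2/3}\le K/8$ when $K\ge3000\,\Sigma$, and \eqref{eq:pernode} follows.
\end{proof}

With unbounded degrees, the infection may reach infinitely many vertices in finite time. The next lemma shows that this does no harm.

\begin{lem}\label{lem:explode}
Fix $t>0$ and a finite $B$. Almost surely, if $\bigcup_{s\le t}\xi^B_s$ is infinite, then so is $\xi^B_t$.
\end{lem}

\begin{proof}
We examine vertices one at a time, revealing their marks and outgoing arrows during $[0,t]$. An unexamined vertex is eligible if it is reached by time $t$ along an infection path from $B\times\{0\}$ whose earlier vertices have all been examined. At each step we examine the first eligible vertex in a fixed enumeration of $V$.

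Each examined vertex is infected at some time in $[0,t]$. If the procedure stops, then all such vertices have been examined, so there are finitely many of them. At each step, the new vertex has no mark in $[0,t]$ with conditional probability $e^{-\delta t}$, and in that case it belongs to $\xi_t^B$. If the procedure never stops, then a.s.\ this happens infinitely often.
\end{proof}

We next attach a network to $\psi$-connected rates with $\Psi<\infty$. Fix an integer $K$ such that
\begin{equation}\label{eq:K}
10^5(1+\Psi)\le K\le\tfrac16\log(1/\delta)\,.
\end{equation}
Note that $\psi(1)\le e^\Psi\le e^{K/10^5}$. We speed up time by the factor $2K$, and use this new time scale unless stated otherwise. The rates become $w'_t=2Kw_{2Kt}$ and the recovery rate becomes $\delta'=2K\delta$. Condition \eqref{eq:conn} holds for $w'$ with $2K$ on its right side.

For $k\in\Z_+$ and $t\in[k,k+1)$, let
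\[
a_t(x,y):=\frac{w'_t(x,y)}{\max\big\{2K,\int_k^{k+1}w'_u(x,y)\,du\big\}}\,.
\]
These rates are symmetric and $2Ka_t\le w'_t$. Moreover, for $k\in\Z_+$ and $A\ne V$ with $1\le|A|\le h$,
\begin{equation}\label{eq:a}
\int_k^{k+1}a_t(x,y)\,dt\le1\,,\qquad\int_k^{k+\psi(h)}a_t(A,A^c)\,dt\ge1\,.
\end{equation}
To see the second bound, note that either $a_t=w'_t/(2K)$ on $A\times A^c$ throughout this time interval, or else a single pair already contributes $1$.

Each vertex $x$ gets its own clock, $j_x(t):=\lfloor\int_0^ta_u(x,V)\,du\rfloor$. For $j\in\Z_+$ define the \emph{cell}
\[
I(x,j):=\{t\ge0:j_x(t)=j\}\,,
\]
and set $I(x,-1):=\emptyset$. Each cell is a half-open interval over which $a_t(x,V)$ has integral one. By \eqref{eq:a} its length is less than $2\psi(1)$. Our network has nodes $\cV=V\times\Z_+$, and \emph{vertical} and \emph{horizontal} edges of respective weights
\[
\mu\big((x,j),(x,j+1)\big)=1\,,\qquad
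\mu\big((x,j),(y,k+1)\big)=\int_{I(x,j)\cap I(y,k)}a_t(x,y)\,dt\quad(y\ne x)\,.
\]
The total weight out of each node is $2$. By the symmetry of $a_t$, the total weight into $(x,j)$ is $2$ if $j\ge1$, and it is $0$ if $j=0$. Summing over the nodes of a finite set $S$ gives
\begin{equation}\label{eq:balance}
\mu(\partial^+S)\ge\tfrac12\mu(\partial S)\,.
\end{equation}

The \emph{width} of $S\subset\cV$ is the number of $x\in V$ such that $(x,j)\in S$ for some $j$. Its \emph{shadow} is the set of times $\bigcup_{(x,j)\in S}(I(x,j-1)\cup I(x,j))$. The next lemma converts connectivity in time into an isoperimetric inequality in space-time.

\begin{lem}\label{lem:iso}
Let $S\subset\cV$ be finite and non-empty, of width $h$, and let $b=\mu(\partial S)$. Then $h\le b$. If $h<n$, then the shadow of $S$ meets at most $b\,\psi(h)$ of the intervals $[k,k+1)$, and
\begin{equation}\label{eq:iso}
|S|\le2b^3\psi(\lfloor b\rfloor)\,.
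\end{equation}
\end{lem}

\begin{proof}
Write $b=b_v+b_h$ for the weights of the vertical and horizontal edges of $\partial S$. The top node of $S$ above each vertex contributes one to $b_v$, so $h\le b$. Let
\[
U_t:=\{x:(x,j_x(t))\in S\ \text{ or }\ (x,j_x(t)+1)\in S\}\,.
\]
Then $|U_t|\le h$, and the shadow of $S$ is $\{t\ge0:U_t\ne\emptyset\}$.

Suppose that $x\in U_t$ and $y\notin U_t$. If $(x,j_x(t))\in S$, then the pair $((x,j_x(t)),(y,j_y(t)+1))$ points out of $S$. Otherwise the pair $((y,j_y(t)),(x,j_x(t)+1))$ points into $S$. In both cases $a_t(x,y)\,dt$ is counted in $b_h$, so
\begin{equation}\label{eq:horiz}
\int_0^\infty a_t(U_t,U_t^c)\,dt\le b_h\,.
\end{equation}
When $x$ enters $t\mapsto U_t$ at the start of $I(x,j)$, $j\ge1$, the vertical edge from $(x,j)$ points into $S$. When it leaves at that time, the vertical edge into $(x,j)$ points out of $S$. Hence $t\mapsto U_t$ changes at most $b_v$ times.

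Assume now that $h<n$, and cut time into the intervals $[i\psi(h),(i+1)\psi(h))$, $i\in\Z_+$. If such an interval meets the shadow, then either $U_t$ changes inside it, or $U_t$ equals a fixed non-empty, proper subset of $V$ throughout. In the latter case the interval contributes at least $1$ to \eqref{eq:horiz}, by \eqref{eq:a}. So at most $b$ of these intervals meet the shadow, which gives the second claim.

Finally, $a_t(x,V)$ has integral one over each cell of $x$. By the first bound in \eqref{eq:a} and by \eqref{eq:horiz},
\[
|S|\le\int_0^\infty a_t(U_t,U_t)\,dt+\int_0^\infty a_t(U_t,U_t^c)\,dt\le h^2\,b\,\psi(h)+b\,.
\]
Since $1\le h\le b$, this yields \eqref{eq:iso}.
\end{proof}

Our last lemma compares the contact process with percolation on this network.

\begin{lem}\label{lem:couple}
The contact process can be coupled with the percolation of Lemma \ref{lem:contour} on $\cV$, with parameter $K$ and $\cB=B\times\{0\}$, so that a.s.:
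\begin{itemize}
\item[(i)] If some edge out of $(x,j)$ is open, then $x$ has no mark in $I(x,j-1)\cup I(x,j)$.
\item[(ii)] If $(x,j)\in\cC$ and the edge from $(x,j)$ to $(y,k+1)$ is open, then $y\in\xi^B_t$ for some $t\in I(x,j)\cap I(y,k)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta=e^{-2K}/4$. By \eqref{eq:K}, the probability that $x$ has a mark in $I(x,j)$ is at most
\[
2\psi(1)\delta'\le4Ke^{-5K}\le\eta^2\,.
\]
We can thus construct i.i.d.\ Bernoulli($\eta$) variables $\alpha(x,j)$ and $\alpha'(x,j)$, for $j\ge-1$, which are independent of the arrows and both equal one whenever $x$ has a mark in $I(x,j)$. Call $(x,j)$ \emph{sound} if $\alpha(x,j)=\alpha'(x,j-1)=0$. Then $x$ has no mark in $I(x,j-1)\cup I(x,j)$. Nodes are sound independently, each with probability
\begin{equation}\label{eq:sound}
(1-\eta)^2\ge1-\tfrac12e^{-2K}\ge(1+e^{-2K})^{-1}\,.
\end{equation}

Thin the arrows to the intensity $2Ka_t(x,y)\,dt$. For each remaining arrow from $x$ to $y$, at a time in $I(x,j)\cap I(y,k)$, put a token on the edge from $(x,j)$ to $(y,k+1)$. Add an independent Poisson($2K$) number of tokens to each vertical edge. Each node $u$ then has a Poisson($4K$) number of tokens on its outgoing edges, placed independently according to $\mu(u,\cdot)/2$. Erase these tokens if $u$ is not sound, and let $N_u$ be the number left.

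Let $Z$ and $Z'$ be Poisson variables of means $2K$ and $4K$. The ratio $\bP(Z=i)/\bP(Z'=i)$ decreases in $i$, hence so does the ratio of their tails. For $i\ge1$, this and \eqref{eq:sound} give
\[
\frac{\bP(Z\ge i)}{\bP(Z'\ge i)}\le\frac{1-e^{-2K}}{1-e^{-4K}}=\frac1{1+e^{-2K}}\le(1-\eta)^2\,.
\]
That is, $N_u$ stochastically dominates $Z$. Independently at each node, and without looking at the placement of the tokens, we can therefore keep a Poisson($2K$) number of them. The edges $e$ now carry independent Poisson($K\mu(e)$) numbers of tokens. Declare open those edges that carry at least one.

Property (i) holds by construction. We get (ii) by induction along open paths. Indeed, if $(x,j)\in\cC$, then either $j=0$ and $x\in B$, or $x$ is infected at some time in $I(x,j-1)$. If in addition an edge out of $(x,j)$ is open, then by (i) the vertex $x$ is infected throughout $I(x,j)$. This proves (ii) for a vertical edge. For a horizontal edge, the arrow that produced its token infects $y$.
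\end{proof}

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}.}
(a). Fix $K$ satisfying \eqref{eq:K}. Let $T=\lfloor e^{Kn/10^4}\rfloor$, with $T=\infty$ when $n=\infty$, and let $\cN$ consist of the nodes whose cells are contained in $[0,T)$. We first check that Lemma \ref{lem:contour} applies.

Its first hypothesis is \eqref{eq:balance}. Let $M(b)$ be the number of $j\ge0$ with $\phi_j<b$. Since all $\phi_j\ge1$, we have $\Sigma=\int_1^\infty M(b)b^{-2}\,db$. For $1\le b\le n$, a set with $\mu(\partial S)<b$ has width less than $n$, so by \eqref{eq:iso},
\[
M(b)\le2+3\log_2b+\log_2\psi(\lfloor b\rfloor)\,.
\]
If $n<\infty$, then $|\cN|\le n^2T$ by \eqref{eq:a}, so $M(b)\le1+\log_2(n^2T)$ for all $b>n$. Integrating these bounds gives
\begin{equation}\label{eq:Sigma}
\Sigma\le8+\frac32\Psi+\frac{3\log T}{2n}\le\frac K{3000}\,,
\end{equation}
where the term involving $T$ is absent when $n=\infty$.

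Next fix a finite $t\le T/2$, and use the coupling of Lemma \ref{lem:couple}. On the event $\{\xi^B_t=\emptyset\}$, by Lemma \ref{lem:explode}, a.s.\ only finitely many vertices are ever infected. If $(y,k+1)\in\cC$, then $y$ is one of them, and $I(y,k)$ starts before time $t$. Hence $\cC$ is finite, and its cells lie in $[0,t+4\psi(1))$. Since $4\psi(1)\le T/2$ by \eqref{eq:K}, it follows that $\cC\subseteq\cN$.

Any finite $A\supseteq\cC$ has width at least $|B|$, and so $\mu(\partial A)\ge|B|$. Thus $\cE_{|B|}$ holds, and by Lemma \ref{lem:contour},
\begin{equation}\label{eq:ext}
\bP(\xi^B_t=\emptyset)\le e^{-K|B|/4}\,.
\end{equation}
In the original time scale, \eqref{eq:ext} holds for all finite $t\le KT$, and in particular for $t\le e^{Kn/10^4}$.

It remains to take $K=\lfloor\frac16\log(1/\delta)\rfloor\ge\frac17\log(1/\delta)$. This satisfies \eqref{eq:K} when $\delta\le e^{-10^6(1+\Psi)}$, and \eqref{eq:main} follows.

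\smallskip
(b). Here we use the original time scale. For $k\ge1$, set $w(k-1,k)=1/\psi(2^j)$, where $2^j$ is the largest power of two dividing $k$.

Given a finite, non-empty $A\subset\Z_+$, take a maximal interval $\{k,\ldots,k'-1\}\subseteq A$. Let $2^j$ be the largest power of two dividing both $k$ and $k'$. Then $2^j\le k'-k\le|A|$, and an edge of rate $1/\psi(2^j)$ leaves $A$ at one end of this interval. So these rates are $\psi$-connected.

Call $\{i2^j,\ldots,(i+1)2^j-1\}$ a $j$-block. All $j$-blocks carry the same internal rates. A $(j+1)$-block consists of two $j$-blocks joined by an edge of rate $1/\psi(2^j)$. Fix $\delta>0$ and set $t_j=\psi(2^j)/8$. Let $p_j>0$ be the probability that the process restricted to a $j$-block, started fully infected, is extinct by time $t_j$.

With probability $e^{-1/4}\ge\frac12$, no arrow joins the two halves of a $(j+1)$-block during a time interval of length $t_j$. So the process on this block dies during such an interval with probability at least $p_j^2/2$, whatever its initial state. We can make $\lfloor t_{j+1}/t_j\rfloor\ge t_{j+1}/(2t_j)$ such attempts by time $t_{j+1}$. Since $1-e^{-u}\ge\min\{1/2,u/2\}$ for $u\ge0$, we obtain
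\begin{equation}\label{eq:rec}
p_{j+1}\ge\min\Big\{\frac12\,,\ \frac{p_j^2\,t_{j+1}}{8t_j}\Big\}\,.
\end{equation}

Suppose that $p_j<1/2$ for all $j$. Then by \eqref{eq:rec}, the numbers $q_j=p_j/t_j$ satisfy $q_{j+1}\ge q_j^2\,\psi(2^j)/64$. That is,
\[
2^{-j-1}\log q_{j+1}\ge2^{-j}\log q_j+2^{-j-1}\log\big(\psi(2^j)/64\big)\,.
\]
As $\psi$ is monotone and $\Psi=\infty$, we have $\sum_j2^{-j}\log\psi(2^j)=\infty$. Hence $q_j\to\infty$, which contradicts $q_j\le1/t_j\le8$.

We may thus fix $j$ with $p_j\ge1/2$. The process restricted to a $j$-block then has mean lifetime at most $2t_j$. At most two edges leave the block, each of rate at most $1/\psi(2^j)$. So the mean number of arrows leaving it during this lifetime is at most $4t_j/\psi(2^j)=1/2$.

Start a restricted process, fully infected, in each $j$-block that meets $B$. Whenever an arrow leaves a block during the lifetime of one of these processes, start another such process in the block to which the arrow points. Together these processes cover $\xi^B$. Their mean number at least halves from one generation to the next. So a.s.\ there are finitely many of them, each of finite lifetime, and $\xi^B$ dies out.
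\qed

\section{Proofs of Propositions \ref{ppn:linear}, \ref{ppn:oriented} and \ref{ppn:counter}}\label{sec:ppn}

\noindent\emph{Proof of Proposition \ref{ppn:linear}.}
Consider first a single initial vertex, $B=\{x\}$. We use the time scale and the coupling of Section \ref{sec:main}, with $K=10^5$ and $\cN=\cV$. By \eqref{eq:Sigma} Lemma \ref{lem:contour} applies, so $\cC$ is infinite with probability at least $1-e^{-K/4}\ge\frac12$. We claim that for all $m\ge1$,
\begin{equation}\label{eq:growth}
\bP\big(|\cC|=\infty,\ |\xi^B_{36m}|<m\big)\le2e^{-Km}\,.
\end{equation}

Let $t=36m$. Call a node \emph{early} if its cell lies in $[0,t)$, and \emph{live} if it has an open outgoing edge. Let $\cC'$ be the set of nodes reached from $(x,0)$ by open paths whose nodes are all early, except possibly the last. Let $F$ be the set of nodes of $\cC'$ that are not early. Both sets are determined by the edges out of early nodes. Hence, given $\cC'$, the nodes of $F$ are live independently, each with probability $1-e^{-2K}$.

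A node of $F$ has the form $(y,j_y(t))$ or $(y,j_y(t)+1)$. By Lemma \ref{lem:couple}(ii), the vertex of each node of $\cC'$ is infected before time $t$. If a node of $F$ is live, then Lemma \ref{lem:couple}(i) shows that its vertex is still infected at time $t$.

On the event in \eqref{eq:growth}, fewer than $2m$ nodes of $F$ are therefore live. By Lemma \ref{lem:explode} the set $\cC'$ is a.s.\ finite on this event. Also $F\ne\emptyset$, since otherwise $\cC=\cC'$. We treat two cases.

The probability that $|F|\ge4m$, while fewer than $2m$ nodes of $F$ are live, is at most
\[
2^{4m}e^{-4Km}\le e^{-Km}\,.
\]

Suppose instead that $\cC'$ is finite and $1\le|F|<4m$. With conditional probability at least $e^{-8Km}$ no node of $F$ is live, and then $\cC=\cC'$ is finite. The shadow of a path from $(x,0)$ is an interval starting at zero, so the shadow of $\cC$ contains $[0,t)$. By Lemma \ref{lem:iso}, any finite $A\supseteq\cC$ then has $\mu(\partial A)\ge t$, so $\cE_t$ holds. By Lemma \ref{lem:contour}, this case has probability at most
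\[
e^{8Km}e^{-Kt/4}=e^{-Km}\,,
\]
which completes the proof of \eqref{eq:growth}.

Among $m$ vertices infected at time $36m$, more than half have a mark during the next $36$ units of time with probability at most $2^m(36\delta')^{m/2}\le2^{-m}$. By \eqref{eq:growth} and the Borel--Cantelli lemma, $\liminf_t|\xi^B_t|/t\ge1/72$ a.s.\ on $\{|\cC|=\infty\}$. In the original time scale this lower bound is $1/(144K)\ge10^{-8}$.

The asserted growth thus has probability at least $1/2$ from any single vertex and, by shifting the rates, from any starting time. Now let $B$ be general. By monotonicity, the conditional probability of this growth given the history up to time $s$ is at least $1/2$ on $\{\xi^B_s\ne\emptyset\}$. L\'evy's zero-one law shows that it occurs a.s.\ on survival.
\qed

\medskip
\noindent\emph{Proof of Proposition \ref{ppn:oriented}.}
We may assume that $p<1$. Take $\cN=\cV=V\times\Z_+$. Give weight $1$ to the bond from $(x,k)$ to $(y,k+1)$ when $x,y$ are neighbors in $G_k$. Give weight $\Delta+1-\deg_{G_k}(x)\ge1$ to the vertical bond from $(x,k)$ to $(x,k+1)$. The total weight out of each node is $\Delta+1$, and the total weight into it is at most $\Delta+1$. So \eqref{eq:balance} holds.

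Let $S$ be finite, with levels $S_k=\{x:(x,k)\in S\}$. As before, its width is at most $\mu(\partial S)$. If $S_k\ne\emptyset$, then $\partial S$ contains a bond between levels $k$ and $k+1$. This is a vertical bond if $S_{k+1}\ne S_k$, and it comes from the connectivity of $G_k$ otherwise. So $S$ has at most $\mu(\partial S)$ non-empty levels, and $|S|\le\mu(\partial S)^2$. It follows that $\Sigma\le\sum_{j\ge0}2^{-j/2}<4$.

Set $K=(\Delta+1)^{-1}\log(1/(1-p))\ge12000$. Then $1-e^{-K\mu(e)}\le p$ for all $e$, so oriented percolation dominates the percolation of Lemma \ref{lem:contour}. That lemma, with $r=|B|$, gives the stated bound.
\qed

\medskip
\noindent\emph{Proof of Proposition \ref{ppn:counter}.}
(a). Let $H$ be the digraph on $\Z$ with edges
\[
a\to a+1\quad(a\ge0)\,,\qquad a\to-a\quad(a\ge1)\,,\qquad-a\to-\lfloor a/2\rfloor\quad(a\ge1)\,.
\]
It is strongly connected, with in- and out-degrees at most $3$. Let $G_t$ be $H$ translated by $N_t$, where $N$ is a Poisson process of rate $4$, independent of the infection. Then $\xi_t-N_t$ is a time-homogeneous Markov chain on finite subsets of $\Z$. It evolves as the contact process on $H$, and is also shifted by $-1$ at rate $4$.

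Given $\delta>0$, choose $q\ge1$ with $2^{-q}\le\delta/2$. For $a\ge0$ set $f(a)=2^a$ and $f(-a)=(1+a)^q$, and let $\Phi(\xi)=\sum_{x\in\xi}f(x)$. The generator $\mathcal L$ of our chain satisfies $\mathcal L\Phi(\xi)\le\sum_{x\in\xi}g(x)$, where
\[
g(x)=4\big(f(x-1)-f(x)\big)+\sum_{y:\,x\to y}f(y)-\delta f(x)\,.
\]
The ratio $g(x)/f(x)$ tends to $-\delta$ as $x\to\infty$, and to $2^{-q}-\delta\le-\delta/2$ as $x\to-\infty$. Hence $g\le-\delta f/4$ outside a finite subset of $\Z$, and $\mathcal L\Phi\le C-\delta\Phi/4$ for some finite $C$.

The sublevel sets of $\Phi$ are finite. By Foster's criterion, the chain does not explode and visits one such set at arbitrarily large times. The empty set is accessible from every state, so the chain is a.s.\ absorbed there. By Fubini's theorem and monotonicity in $\delta$, almost every realization of $N$ works simultaneously for all $\delta>0$ and all finite initial sets.

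\smallskip
(b). Let $G_k$ have the edges $\{x,k+1\}$ for $x\le k$ and $\{x,x+1\}$ for $x\ge k+1$. Let $\zeta_k$ be level $k$ of the open cluster of $(0,0)$. By induction $\zeta_k\subseteq\{0,\ldots,k\}$. So the vertices of $\zeta_k$ are leaves of $G_k$, all attached to the vertex $k+1\notin\zeta_k$. Consequently,
\[
\bE\big[|\zeta_{k+1}|\,\big|\,\zeta_k\big]\le p|\zeta_k|+1\,,\qquad
\bP(\zeta_{k+1}=\emptyset\,|\,\zeta_k)=(1-p)^{2|\zeta_k|}\,.
\]
The first bound gives $\sup_k\bE|\zeta_k|<\infty$, so a.s.\ $\liminf_k|\zeta_k|<\infty$ by Fatou's lemma. The second, together with L\'evy's zero-one law, then shows that a.s.\ $\zeta_k=\emptyset$ for some $k$.
\qed

\end{document}
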